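\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\Ql}{{\mathbb Q_\ell}}
\newcommand{\Zl}{{\mathbb Z_\ell}}
\newcommand{\Cp}{{\mathbb C_p}}
\newcommand{\Zln}{\Z/\ell^n\Z}
\newcommand{\Fl}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Y}{{\mathcal Y}}

\newcommand{\proof}{\noindent {\bf Proof: }}
\newcommand{\qed}{\hfill $\square$\medskip}

\begin{document}

\title{A short proof of Orlik's formula for the cohomology of $p$-adic period domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract.}
We give a short proof of Orlik's theorem on the compactly supported continuous $\ell$-adic cohomology of the period domain of a basic isocrystal for a quasi-split group. A comparison of signs replaces the contractibility theorem for the destabilizing part of the Tits building. The computation uses only sheaves on compact Hausdorff spaces, and it needs no information on extensions of representations.

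\section{Introduction}

The subject of this paper is Orlik's formula \cite{O5} for the continuous $\ell$-adic cohomology with compact support of $p$-adic period domains. We prove it again, in the same generality, by a shorter and more elementary argument.

A period domain in the sense of Rapoport and Zink \cite{RZ} depends on a reductive group $G$ over $\Qp$, an isocrystal with $G$-structure given by an element $b$, and a conjugacy class $\{\mu\}$ of cocharacters. It is the open subspace $\Fl_b^{wa}$ of weakly admissible filtrations in the flag variety $\Fl$ of type $\{\mu\}$. Its cohomology carries commuting actions of the automorphism group $J(\Qp)$ of the isocrystal and of a Galois group $\Gamma$. For $G$ quasi-split, $b$ basic and $\Fl_b^{wa}$ non-empty, the formula reads
$$H^{\ast}_c(\Fl_b^{wa},\Ql)\cong\bigoplus_{[w] \in W^\mu/\Gamma}
v^J_{P_{I_w}}\otimes ind_{[w]}(-l(w))\,[-2l(w)-|\Delta\setminus I_w|].$$
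Thus every Galois orbit $[w]$ of Schubert cells contributes one generalized Steinberg representation, tensored with a twisted permutation representation. The symbols are explained in section 2.

The earlier work begins with Schneider and Stuhler \cite{SS}, who treated Drinfeld's half space. The continuous cohomology of that space is due to Dat \cite{D}. Kottwitz and Rapoport found the Euler characteristic in general, see \cite{R}, \cite{DOR}. Orlik determined the individual cohomology groups, first over finite fields \cite{O1}, \cite{O2}, then over local fields with torsion coefficients \cite{O3}, and then in the present setting \cite{O5}. His method also underlies the results of Colmez, Dospinescu, Hauseux and Nizio{\l} \cite{CDHN} for $\ell=p$ and those of Pignon-Ywanne \cite{P} for $\mathcal O^+/p$.

From Orlik we take the idea of a complex built from translates of Schubert varieties (his \emph{fundamental complex}), and the use of weights to make its spectral sequence degenerate. We replace the three hard parts of his proof.
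\begin{enumerate}
\item Orlik reduces the exactness of the fundamental complex to the contractibility of the subcomplex of the Tits building which destabilizes a given point. In \cite{O2}, following an idea of Totaro, contractibility comes from Mumford's convexity theorem and a deformation retraction. Over a local field one must then pass to locally constant cochains. We filter the locally constant cochains by Bruhat cells, and a single inequality, (\ref{sign}) below, shows that every graded piece is exact. The same filtration gives the resolution of the generalized Steinberg representations, which was a separate input.
\item In \cite{O5} the complex consists of restricted products of overconvergent \'etale sheaves on the boundary of $\Fl_b^{wa}$, a pseudo-adic space. We push the coefficients down to the topological space underlying the Berkovich flag variety. The stalks and the cohomology of the terms are then both given by topological proper base change. The cohomology of the boundary is never computed.
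\item In \cite{O5} the filtration on the abutment is split by means of a smoothness theorem for the action of $J(\Qp)$ and the Ext-groups between generalized Steinberg representations \cite{O4}, \cite{D}. We split it by the eigenspaces of one Galois element. Smoothness becomes a consequence of the formula.
\end{enumerate}

Several of these tools have precedents. Filtering a building by the distance from a chamber is the classical proof of the Solomon--Tits theorem; see \cite{So}, \cite{Bj}, and \cite{BS} for locally constant cochains. The comparison of signs is in the spirit of the combinatorial lemma of Langlands used by Kottwitz and Rapoport. Splittings by Frobenius occur in \cite{O2} over finite fields, and in \cite{D} for Drinfeld's space.

Section 2 states the theorem and the three results which we quote, due to Totaro, Huber and Casselman. Apart from these we use only standard facts on reductive groups, on analytic spaces and on sheaf cohomology. No result of \cite{O1}--\cite{O5} is assumed. Section 3 constructs the complex and proves that it is exact, and section 4 evaluates it.

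\section{Notation and the main result}

Let $\ell\neq p$ be primes. Let $K_0$ be the fraction field of the Witt ring of an algebraically closed field of characteristic $p$, and let $G$ be a connected quasi-split reductive group over $\Qp$. As in \cite{O5}, we fix a basic element $b\in G(K_0)$ which is decent with respect to an integer $s$ (\cite{RZ} 1.8). Its slope homomorphism $\nu$ is a rational cocharacter of the center of $G$. The automorphism group $J$ of the associated isocrystal is an inner form of $G$, identified with $G$ over $\Q_{p^s}$.

Let $S$ be a maximal split torus of $J_{der}$, and let $P_0\supset S$ be a minimal $\Qp$-parabolic subgroup of $J$. We write $\Delta$ for the set of simple relative roots and $(\omega_\alpha)_{\alpha\in\Delta}$ for the dual basis of $X_\ast(S)_\Q$. For a rational cocharacter $\lambda$, let $P(\lambda)$ be the parabolic subgroup whose Lie algebra is the sum of the weight spaces of $\lambda$ of weight $\geq 0$. The standard parabolic subgroups of $J$ are the $P_I=\bigcap_{\alpha\notin I}P(\omega_\alpha)$ for $I\subset\Delta$, with $P_\emptyset=P_0$ and $P_\Delta=J$. We write $C^\infty$ for locally constant $\Ql$-valued functions and put
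$$X_I=J(\Qp)/P_I(\Qp),\qquad i^J_{P_I}=C^\infty(X_I),\qquad
v^J_{P_I}=i^J_{P_I}\Big/\sum_{I\subsetneq I'}i^J_{P_{I'}}.$$
The spaces $X_I$ are profinite.

Let $\{\mu\}$ be a geometric conjugacy class of cocharacters of $G$, with field of definition $E$. Put $E_s=E.\Q_{p^s}$ and $\Gamma=Gal(\overline{E}_s/E_s)$. Since $G$ is quasi-split, there are a maximal torus $T$ and a Borel subgroup $B$, defined over $\Q_{p^s}$, with $S\subset T\subset B\subset P_0$. The $\omega_\alpha$ are then dominant. Let $\mu\in X_\ast(T)$ be the dominant member of $\{\mu\}$; it is defined over $E_s$. Let $\bar\mu$ be the average of the dominant members of the Galois conjugates of $\{\mu\}$ over $\Qp$. The period domain $\Fl_b^{wa}$ is the admissible open subset of weakly admissible points in the flag variety $\Fl=G_{E_s}/P(\mu)$ (\cite{RZ} 1.36). The group $J(\Qp)\subset G(E_s)$ acts on both spaces.

Let $W$ be the absolute Weyl group, $W_\mu$ the stabilizer of $\mu$, and $W^\mu$ the set of shortest representatives of $W/W_\mu$. The variety $\Fl$ is the disjoint union of the Schubert cells
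$$\Fl_w=BwP(\mu)/P(\mu)\cong\mathbb A^{l(w)},\qquad w\in W^\mu.$$
The group $\Gamma$ acts on $W^\mu$ and permutes the cells accordingly. We denote by $ind_{[w]}$ the representation of $\Gamma$ on the $\Ql$-valued functions on the orbit $[w]$. Fix an invariant inner product $(\;,\;)$ on $G$ (\cite{T} section 7), that is, a positive definite rational form on the cocharacters of each maximal torus, compatible with conjugation and with the Galois action over $\Qp$. The set
$$I_w=\{\alpha\in\Delta;\ (w\mu-\nu,\omega_\alpha)\leq 0\}$$
depends only on $[w]$. It is the set called $I_{[w]}$ in \cite{O5}.

All cohomology is taken after base change to $\Cp$. For a partially proper adic space $M$ over $\Cp$, Huber \cite{H2} considers projective systems $(F_n)_n$ of \'etale sheaves with $\ell^nF_n=0$, and he derives the functor $(F_n)_n\mapsto\Gamma_c(M,\varprojlim F_n)$ of sections with quasi-compact support. The continuous cohomology $H^q_c(M,\Ql)$ is the value of the $q$-th derived functor on $(\Zln)_n$, tensored with $\Ql$.

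\begin{Theorem}[Orlik]\label{main}
Suppose that $\bar\mu-\nu\in X_\ast(T\cap G_{der})_\Q$. For every $n$ there is an isomorphism of representations of $J(\Qp)\times\Gamma$
$$H^n_c(\Fl_b^{wa},\Ql)\;\cong
\bigoplus_{\substack{[w]\in W^\mu/\Gamma\\ 2l(w)+|\Delta\setminus I_w|=n}}
v^J_{P_{I_w}}\otimes ind_{[w]}(-l(w)).$$
In particular, $J(\Qp)$ acts smoothly on the left-hand side.
\end{Theorem}

To state the results which we quote, choose an integer $m>0$ such that $\chi=m(\mu-\nu,\,\cdot\,)$ is a character of $T$. It is dominant, with stabilizer $W_\mu$. Let $V$ be the irreducible representation of highest weight $\chi$, and let $e$ be a highest weight vector. We embed $\Fl$ in the space $\mathbb P(V)$ of lines by $gP(\mu)\mapsto[ge]$. For a point $x=[v]$ of $\Fl$ with values in some field, and a rational cocharacter $\lambda$, put
$$f(x,\lambda)=\frac1m\cdot\big(\mbox{the least weight of $\lambda$ which occurs in $v$}\big).$$
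This is the negative of the Hilbert--Mumford invariant for the linearization attached to $\mu$ and $\nu$. For example, let $G=GL_n$ with its standard inner product, and let $\lambda$ have weight $1$ on a subisocrystal and $0$ on a complement. Then $f(x,\lambda)$ is the Hodge number of the subisocrystal minus its Newton number.

\begin{itemize}
\item[(A)] (Totaro, \cite{T} Theorem 3; see also \cite{DOR} Theorem 9.7.3.) A point $x$ is weakly admissible if and only if $f(x,\lambda)\leq0$ for all cocharacters $\lambda$ of $J$ defined over $\Qp$.
\item[(B)] (Huber, \cite{H2} section 4.) For a separated scheme $O$ of finite type over $\Cp$, the continuous cohomology $H_c^\ast(O^{ad},\Ql)$ is naturally isomorphic to the usual $\ell$-adic cohomology $H_c^\ast(O,\Ql)$.
\item[(C)] (Casselman, \cite{C}; see also \cite{BW} X.4.) The representations $v^J_{P_I}$, $I\subset\Delta$, are irreducible and pairwise non-isomorphic.
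\end{itemize}

\section{The fundamental complex}

Fix a total order on $\Delta$. Let $(M_I)_{I\subset\Delta}$ be vector spaces or sheaves, with compatible maps $M_{I'}\to M_I$ for $I\subset I'$. By the \emph{complex of} $(M_I)$ we mean
$$M_\Delta\to\bigoplus_{|\Delta\setminus I|=1}M_I\to\bigoplus_{|\Delta\setminus I|=2}M_I\to\cdots\to M_\emptyset,$$
with $M_\Delta$ in degree $0$ and the usual alternating sums as differentials.

We start with the Tits building of $J$. Its chambers are the elements of $X_\emptyset$. For $z\in X_I$ and $\alpha\notin I$, the vertex $z_\alpha$ of $z$ is its image in $X_{\Delta\setminus\{\alpha\}}$. For $u$ in the relative Weyl group of $J$, put
$$C(u)=P_0(\Qp)uP_0(\Qp)/P_0(\Qp),\qquad A(u)=\{\alpha\in\Delta;\ u\alpha>0\}.$$
Number the elements $u_1,\dots,u_N$ of this group by non-decreasing length. For $0\leq k\leq N$, let $X_I^k$ be the image of $C(u_1)\cup\dots\cup C(u_k)$ in $X_I$. The Bruhat decomposition (\cite{Bo} \S21) says the following. The $X_I^k$ are closed, and $X_I^N=X_I$. The set $X_I^k\setminus X_I^{k-1}$ is empty unless $I\subset A(u_k)$, i.e., unless $u_k$ is shortest in its coset modulo the reflections in $I$. In that case the projection maps $C(u_k)$ homeomorphically onto $X_I^k\setminus X_I^{k-1}$.

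Let $Z$ be a family of closed subsets $Z_\alpha\subset X_{\Delta\setminus\{\alpha\}}$, $\alpha\in\Delta$. Put
$$Z_I=\{z\in X_I;\ z_\alpha\in Z_\alpha\mbox{ for all }\alpha\notin I\},$$
and let $C^\bullet(Z)$ be the complex of $(C^\infty(Z_I))$. For a chamber $c$, put
$$I(c)=\{\alpha\in\Delta;\ c_\alpha\notin Z_\alpha\}.$$
The image of $c$ in $X_I$ lies in $Z_I$ exactly when $I(c)\subset I$. We call a chamber $c\in C(u)$ \emph{critical} if $I(c)=A(u)$.

\begin{Proposition}\label{morse}
If $H^i(C^\bullet(Z))\neq0$, then there is a critical chamber $c$ with $|\Delta\setminus I(c)|=i$.
\end{Proposition}

\proof Suppose that there is no such chamber. Let $C^\bullet_k$ be the complex of $(C^\infty(Z_I\cap X_I^k))$, so that $C_0^\bullet=0$ and $C_N^\bullet=C^\bullet(Z)$. A locally constant function on a closed subset of a profinite space extends to the whole space. Hence the restriction $C_k^\bullet\to C_{k-1}^\bullet$ is surjective, and it suffices to show that its kernel is exact in degree $i$.

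Put $u=u_k$. The $I$-component of the kernel is zero unless $I\subset A(u)$. If $I\subset A(u)$, it is the space of compactly supported locally constant functions on the closed subset $\{c\in C(u);\ I(c)\subset I\}$ of $C(u)$. The maps between these spaces are restrictions. So the kernel is $\Gamma_c(C(u),\mathcal D^\bullet)$, where the complex of sheaves $\mathcal D^\bullet$ is formed from the constant sheaves on these closed subsets. Its stalk at $c$ is
$$\mathcal D_c^\bullet=\bigoplus_{I(c)\subset I\subset A(u)}\Ql ,$$
with the summand $I$ in degree $|\Delta\setminus I|$. If $I(c)\not\subset A(u)$, this is zero. If $I(c)\subsetneq A(u)$, it is up to shift the augmented cochain complex of the simplex with vertex set $A(u)\setminus I(c)$, which is exact. If $c$ is critical, it is concentrated in degree $|\Delta\setminus I(c)|\neq i$. Thus $\mathcal D^\bullet$ is exact in degree $i$. Since $C(u)$ is locally profinite, $\Gamma_c(C(u),-)$ is an exact functor. \qed

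\begin{Corollary}\label{steinberg}
Let $I_0\subset\Delta$. Put $M_I=i^J_{P_I}$ for $I\supset I_0$ and $M_I=0$ otherwise. The cohomology of the complex of $(M_I)$ is $v^J_{P_{I_0}}$ in degree $|\Delta\setminus I_0|$ and zero in all other degrees.
\end{Corollary}

\proof This is $C^\bullet(Z)$, where $Z_\alpha=\emptyset$ for $\alpha\in I_0$ and $Z_\alpha=X_{\Delta\setminus\{\alpha\}}$ otherwise. Here $I(c)=I_0$ for every $c$. So the only cohomology is the cokernel of the last differential, which is $v^J_{P_{I_0}}$ by definition. \qed

We turn to the flag variety. The definition of $f$ shows that
\begin{equation}\label{inv}
f(gx,g\lambda g^{-1})=f(x,\lambda)\ \ (g\in G),\qquad f(gx,\lambda)=f(x,\lambda)\ \ (g\in P(\lambda)).
\end{equation}
The second identity holds because $P(\lambda)$ preserves the descending filtration of $V$ by the weights of $\lambda$. Next, a geometric point $x$ of $\Fl_w$ is represented by the image of $we$ under a unipotent element of $B$. This vector is the sum of $we$ and of vectors whose weights exceed $w\chi$ by sums of positive roots. Therefore, for $x\in\Fl_w$ and $\lambda\in X_\ast(T)_\Q$,
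\begin{equation}\label{slope}
f(x,\lambda)\leq(w\mu-\nu,\lambda),\quad\mbox{with equality if $\lambda$ is dominant.}
\end{equation}
In particular,
\begin{equation}\label{cells}
Y_I:=\{x\in\Fl;\ f(x,\omega_\alpha)>0\mbox{ for all }\alpha\notin I\}=\bigcup_{I_w\subset I}\Fl_w .
\end{equation}
By the definition of $f$, the set $Y_I$ is the intersection of $\Fl$ with a linear subspace of $\mathbb P(V)$. It is a closed subvariety defined over $E_s$, and it is stable under $P_I$ by (\ref{inv}).

Let $\Fl^{an}$ be the topological space underlying the Berkovich space of $\Fl_{\Cp}$. It is compact Hausdorff. Let $r:\Fl^{ad}\to\Fl^{an}$ be the continuous map which sends a point of the adic space over $\Cp$ to its maximal generalization (\cite{H1} chapter 8). Consider the incidence spaces
$$\Y_I=\{(x,gP_I)\in\Fl^{an}\times X_I;\ g^{-1}x\in Y_I^{an}\}$$
with their projections
$$\Fl^{an}\stackrel{\rho_I}{\longleftarrow}\Y_I\stackrel{\tau_I}{\longrightarrow}X_I .$$
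For a linear form $\varphi$ on $V$ and the maximum norm in some basis, the function $([v],g)\mapsto|\varphi(g^{-1}v)|/\|v\|$ is continuous on $\Fl^{an}\times J(\Qp)$. Hence $\Y_I$ is closed in $\Fl^{an}\times X_I$, and so compact. The group $J(\Qp)\times\Gamma$ acts on $\Y_I$, with $\Gamma$ acting trivially on $X_I$. There are equivariant maps $\Y_I\to\Y_{I'}$ for $I\subset I'$, and $\Y_\Delta=\Fl^{an}$. Let $j:U\hookrightarrow\Fl^{an}$ be the open complement of the images of the $\rho_I$ with $I\neq\Delta$. Explicitly,
$$U=\{x\in\Fl^{an};\ f(g^{-1}x,\omega_\alpha)\leq0\mbox{ for all }g\in J(\Qp),\ \alpha\in\Delta\}.$$

\begin{Lemma}\label{domain}
Under the hypothesis of Theorem \ref{main}, the adic space of $\Fl_b^{wa}$ over $\Cp$ is $r^{-1}(U)$.
\end{Lemma}

\proof A cocharacter of $J$ over $\Qp$ has the form $\lambda=g(\zeta+\sum n_\alpha\omega_\alpha)g^{-1}$, where $g\in J(\Qp)$, the $n_\alpha$ are rational and $\geq0$, and $\zeta$ is a rational cocharacter of the center defined over $\Qp$. The invariance of the inner product and the hypothesis give $(w\mu-\nu,\zeta)=(\bar\mu-\nu,\zeta)=0$ for all $w$. So (\ref{inv}) and (\ref{slope}) yield
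$$f(x,\lambda)=\sum_{\alpha} n_\alpha f(g^{-1}x,\omega_\alpha).$$
By (A), the classical points of $U$ are those of $\Fl_b^{wa}$. The complement of $U$ is a union of Zariski closed sets. By the Nullstellensatz, an affinoid open subset of $\Fl^{ad}$ therefore lies in $r^{-1}(U)$ if and only if its classical points lie in $\Fl_b^{wa}$. Each of the two spaces in the statement is the union of these affinoids. \qed

For $x\in\Fl^{an}$, the fibres $\rho_I^{-1}(x)\subset X_I$ are the sets $Z_I$ of the family $Z=Z(x)$ given by
$$Z_\alpha=\{gP_{\Delta\setminus\{\alpha\}};\ f(g^{-1}x,\omega_\alpha)>0\}.$$
The next statement is the main step of the proof.

\begin{Proposition}\label{key}
If $x\notin U$, then $C^\bullet(Z(x))$ is exact.
\end{Proposition}

\proof Translating $x$ by an element of $J(\Qp)$ replaces the complex by an isomorphic one. So we may assume that $f(x,\omega_\beta)>0$ for some $\beta\in\Delta$. By Proposition \ref{morse}, it is enough to show that no chamber is critical.

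Let $c=gP_0\in C(u)$, where $g=h\dot u$ with $h\in P_0(\Qp)$ and $\dot u\in J(\Qp)$ a representative of $u$. Let $\Fl_w$ be the cell containing $g^{-1}x$. Then $I(c)=I_w$ by (\ref{slope}). By (\ref{inv}) we have
$$f(x,\omega_\beta)=f(h^{-1}x,\omega_\beta)=f(g^{-1}x,u^{-1}\omega_\beta).$$
Since $u^{-1}\omega_\beta=\sum_\alpha\langle u\alpha,\omega_\beta\rangle\,\omega_\alpha$, the inequality in (\ref{slope}) gives
\begin{equation}\label{sign}
0<f(x,\omega_\beta)\leq\sum_{\alpha\in\Delta}\langle u\alpha,\omega_\beta\rangle\cdot(w\mu-\nu,\omega_\alpha).
\end{equation}
The first factor is $\geq0$ for $\alpha\in A(u)$ and $\leq0$ otherwise. The second factor is $\leq0$ for $\alpha\in I_w$ and $>0$ otherwise. If $I_w$ were equal to $A(u)$, every term would be $\leq0$, contradicting (\ref{sign}). \qed

We obtain a topological version of Orlik's fundamental complex. For the sheaf theory used from here on, see \cite{KS} 2.5, 2.6.

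\begin{Theorem}\label{resolution}
The functors $\rho_{I\ast}$ are exact. For every sheaf $F$ of $\Ql$-vector spaces on $\Fl^{an}$, the complex of $(\rho_{I\ast}\rho_I^\ast F)$ is a resolution of $j_!j^\ast F$:
$$0\to j_!j^\ast F\to F\to\bigoplus_{|\Delta\setminus I|=1}\rho_{I\ast}\rho_I^\ast F\to\cdots\to\rho_{\emptyset\ast}\rho_\emptyset^\ast F\to0 .$$
\end{Theorem}

\proof The map $\rho_I$ is proper with profinite fibres. By proper base change, $\rho_{I\ast}$ is exact, and the stalk at $x$ of the complex of $(\rho_{I\ast}\rho_I^\ast F)$ is $C^\bullet(Z(x))\otimes F_x$. For $x\in U$, the fibres with $I\neq\Delta$ are empty, so this stalk is $F_x$ in degree $0$. For $x\notin U$, it is exact by Proposition \ref{key}. \qed

\section{The computation}

We first express continuous cohomology as sheaf cohomology on $\Fl^{an}$.

\begin{Lemma}\label{coeff}
There is a complex $\K$ of sheaves of $\Ql$-vector spaces on $\Fl^{an}$, in degrees $\geq0$ and equivariant up to homotopy for the abstract group $J(\Qp)\times\Gamma$, such that
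$$H_c^\ast(O,\K)=H_c^\ast(r^{-1}(O),\Ql)$$
for all open $O\subset\Fl^{an}$. These identifications are compatible with inclusions of open sets and with the group action.
\end{Lemma}

\proof Let $(\mathcal I_n^\bullet)_n$ be an injective resolution of $(\Zln)_n$ in Huber's category of projective systems on $\Fl^{ad}$. Define sheaves on $\Fl^{an}$ by
$$\K_0^q(O)=\varprojlim_n\mathcal I^q_n(r^{-1}(O))={\rm Hom}\big((\iota_!\,\Zln)_n,(\mathcal I_n^q)_n\big),$$
where $\iota$ is the inclusion of $r^{-1}(O)$. They are flabby, because $(\iota_!\,\Zln)_n$ is a subobject of $(\Zln)_n$. So $\Gamma_c(O,\K_0^\bullet)$ computes $H_c^\ast(O,\K_0)$.

The open set $r^{-1}(O)$ is stable under specialization, hence partially proper. Restriction to it preserves injectives, as $\iota_!$ is exact. A closed subset of $r^{-1}(O)$ is quasi-compact if and only if it lies over a compact subset of $O$, since $r$ is continuous and $\Fl^{ad}$ is quasi-compact. Thus
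$$\Gamma_c(O,\K_0^\bullet)=\Gamma_c(r^{-1}(O),\varprojlim_n\mathcal I_n^\bullet),$$
and the right-hand side computes Huber's derived functors. Put $\K=\K_0\otimes_{\Zl}\Ql$. Inverting $\ell$ is a filtered colimit, so it commutes with $H_c^\ast(O,-)$. Equivariance follows from the uniqueness of injective resolutions up to homotopy. \qed

\begin{Proposition}\label{terms}
There are isomorphisms of representations of $J(\Qp)\times\Gamma$
$$H^q(\Y_I,\rho_I^\ast\K)\;\cong\bigoplus_{\substack{[w]\in W^\mu/\Gamma\\ I_w\subset I,\ 2l(w)=q}}i^J_{P_I}\otimes ind_{[w]}(-l(w)).$$
For $I\subset I'$, pullback along $\Y_I\to\Y_{I'}$ is given by the inclusion $i^J_{P_{I'}}\subset i^J_{P_I}$ on the summands with $I_w\subset I$, and by zero on the others.
\end{Proposition}

\proof By (\ref{cells}), the projective variety $Y_I$ is paved by affine spaces. So it has no cohomology in odd degrees, and the fundamental classes of the closures of its $k$-dimensional cells form a basis of the dual of $H^{2k}(Y_I,\Ql)(k)$. The group $\Gamma$ permutes this basis. Hence
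\begin{equation}\label{schubert}
H^q(Y_I,\Ql)=\bigoplus_{[w]:\ I_w\subset I,\ 2l(w)=q}ind_{[w]}(-l(w)),
\end{equation}
and restriction from $\Fl=Y_\Delta$ to $Y_I$ is the projection onto these summands. Let $N_I\subset H^\ast(\Fl,\Ql)$ be its kernel.

The connected group $G$ acts trivially on $H^\ast(\Fl,\Ql)$. So for every $g\in J(\Qp)$, restriction to $gY_I$ is surjective with the same kernel $N_I$. Equivalently, the map $H_c^\ast(\Fl\setminus gY_I,\Ql)\to H^\ast(\Fl,\Ql)$ is injective with image $N_I$. By (B) and Lemma \ref{coeff}, this map is identified with $H^\ast_c(\Fl^{an}\setminus gY_I^{an},\K)\to H^\ast(\Fl^{an},\K)$. The long exact sequence for the closed subset $gY_I^{an}$ now shows that
\begin{equation}\label{fibre}
H^\ast(\Fl,\Ql)/N_I\stackrel{\sim}{\longrightarrow}H^\ast(gY_I^{an},\K).
\end{equation}

Pullback along $\rho_I$ defines a map from the constant sheaf on $X_I$ with value $H^q(\Fl,\Ql)$ to $R^q\tau_{I\ast}\rho_I^\ast\K$. By proper base change, its stalk at $gP_I$ is restriction to the fibre $gY_I^{an}$. By (\ref{fibre}), it identifies $R^q\tau_{I\ast}\rho_I^\ast\K$ with the constant sheaf with value $H^q(Y_I,\Ql)$. Sheaves on the profinite space $X_I$ have no higher cohomology. We conclude that the map
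$$i^J_{P_I}\otimes H^\ast(\Fl,\Ql)\to H^\ast(\Y_I,\rho_I^\ast\K),\qquad\psi\otimes\xi\mapsto\tau_I^\ast\psi\cdot\rho_I^\ast\xi,$$
is surjective with kernel $i^J_{P_I}\otimes N_I$. The formula for this map shows that it is equivariant and compatible with change of $I$. Both claims now follow from (\ref{schubert}). \qed

\noindent {\bf Proof of Theorem \ref{main}:} By Lemmas \ref{domain} and \ref{coeff}, we have
$$H_c^\ast(\Fl_b^{wa},\Ql)=H^\ast(\Fl^{an},j_!j^\ast\K).$$
Applying Theorem \ref{resolution} to the terms of $\K$, we get a spectral sequence
$$E_1^{i,q}=\bigoplus_{|\Delta\setminus I|=i}H^q(\Y_I,\rho_I^\ast\K)\ \Longrightarrow\ H_c^{i+q}(\Fl_b^{wa},\Ql).$$
It is functorial for homotopy classes of maps of $\K$, hence equivariant for $J(\Qp)\times\Gamma$. By Proposition \ref{terms}, its $q$-th row is a direct sum over the orbits $[w]$ with $2l(w)=q$. The summand for $[w]$ is the complex of Corollary \ref{steinberg} with $I_0=I_w$, tensored with $ind_{[w]}(-l(w))$. Therefore
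\begin{equation}\label{E2}
E_2^{i,q}=\bigoplus_{[w]:\ |\Delta\setminus I_w|=i,\ 2l(w)=q}v^J_{P_{I_w}}\otimes ind_{[w]}(-l(w)).
\end{equation}

Let $\gamma\in\Gamma$ be a positive power of a lift of Frobenius which acts trivially on $W^\mu$. Its value $t$ under the $\ell$-adic cyclotomic character is not a root of unity. The odd rows of (\ref{E2}) vanish, and $\gamma$ acts on the row $q=2k$ by the scalar $t^{-k}$. All later differentials commute with $\gamma$ and change the row. So they are zero, and $E_2=E_\infty$.

Thus $H=H_c^n(\Fl_b^{wa},\Ql)$ has a finite filtration, stable under $J(\Qp)\times\Gamma$, with graded pieces $E_2^{i,n-i}$. On the non-zero pieces $\gamma$ acts by pairwise distinct scalars. Hence $H$ is the direct sum of eigenspaces $H_i$ of $\gamma$, where $H_i$ lies in the $i$-th step of the filtration and projects isomorphically onto $E_2^{i,n-i}$. The $H_i$ are stable under $J(\Qp)$, which commutes with $\gamma$.

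By (\ref{E2}), $H_i$ is a finite direct sum of representations $v^J_{P_I}$ with $|\Delta\setminus I|=i$. So (C) gives ${\rm Hom}_{J(\Qp)}(H_i,H_{i'})=0$ for $i\neq i'$. Every element of $\Gamma$ acts on $H$ as a $J(\Qp)$-endomorphism, and therefore preserves each $H_i$. The projections $H_i\to E_2^{i,n-i}$ are then isomorphisms of representations of $J(\Qp)\times\Gamma$. Summing (\ref{E2}) over $i+q=n$ gives the theorem. \qed

\end{document}
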